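# Sokal's conjectures on the deformed exponential: uniform separation of zeros and failure of positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeros $x_k(q)$ of $F(x,q)=\sum_j q^{\binom j2}x^j/j!$ determine the inversion enumerators of trees and parking functions. Sokal conjectured that for $|q|\le1$ these zeros are simple and have distinct moduli. We prove this outside a disc in the $x$-plane whose radius does not depend on $q$. Hence his separation and analyticity conjectures hold on the whole unit disc for all but finitely many $k$. We also disprove his positivity conjecture for $1/x_k(q)$: it fails for every sufficiently large $k$.

## 1. Introduction

Let $I_n(q)$ be the inversion enumerator of trees on $\{0,\dots,n\}$. Chebikin and Postnikov [CP] explain, combinatorially and geometrically, why $I_n(-1)$ is the Euler number $E_n$. For general $q$, Mallows and Riordan [MR] showed that
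$$\log F(x,q)=\sum_{j\ge1}(q-1)^{j-1}I_{j-1}(q)\frac{x^j}{j!},\qquad F(x,q)=\sum_{j\ge0}q^{\binom j2}\frac{x^j}{j!}.\tag{1}$$
For $0<|q|\le 1$ with $q\ne1$, list the zeros of $F(\cdot,q)$ with multiplicity, so that $|x_1|\le|x_2|\le\cdots$. Hadamard factorization gives
$$I_n(q)=\frac{n!}{(1-q)^n}\sum_k(-x_k(q))^{-n-1}\qquad(n\ge1).\tag{2}$$
Since $F(x,-1)=\cos x+\sin x$, the case $q=-1$ is Euler's series for $E_n$. The underlying problem is to understand the zeros for every $q$.

For small $q$ there are convergent expansions
$$x_k(q)=-kq^{1-k}\Big(1+\sum_{j\ge1}a_{k,j}q^j\Big)=\frac{-kq^{1-k}}{1-\sum_{j\ge1}b_{k,j}q^j}.\tag{3}$$
Sokal [S] made the following conjectures. They are recorded in [D, §4] and [K, Conjectures 1 and 3].

* **Separation.** For $0<|q|\le1$ the zeros are simple and have distinct moduli. In the strong form, also $|x_k|\le|q||x_{k+1}|$.
* **Analyticity.** Both series in (3) converge for $|q|<1$.
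* **Positivity.** $b_{k,j}\ge0$ for all $k,j$.

**Previous results.** For $0<q<1$ the zeros are negative and simple [MFB]. Sokal proved that the moduli are distinct for $|q|<0.207875$, and that $x_1$ is analytic for $|q|<0.44175$ (see [K, Theorem 1]). Eremenko [E] gives distinct moduli for $|q|<0.39$, and Dyachenko [D] treats purely imaginary $q$.

For each *fixed* $q$ with $|q|<1$, the large zeros are described by asymptotic formulas ([E], and [WZ] for $0<q<1$). These are not uniform as $|q|\to1$, so they do not give analyticity in the disc for any $k$. For $|q|=1$, see [EO] and the work of Nassif and Littlewood discussed there.

Positivity has been verified for $k=1$, $j\le65535$ by Sokal, and for all $k$ and $j\le300$ by Kuznetsov [K].

**New results.**

**Theorem 1.** There is an absolute constant $R$ such that, for every complex $q$ with $|q|\le1$, each circle $|x|=r\ge R$ contains at most one zero of $F(\cdot,q)$, counted with multiplicity.

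**Corollary 2.** There are absolute constants $K$ and $\delta_0>0$ with the following properties.

1. For every $k\ge K$, both series in (3) converge for $|q|<1$. For all $0<|q|<1$, the zero $x_k(q)$ is simple and $|x_k(q)|<|q||x_{k+1}(q)|$.
2. If $|q|\le1$ and $0<|1-q|<\delta_0$, the strong separation conjecture holds for all the zeros.

**Theorem 3.** The positivity conjecture is false. For every sufficiently large $k$ there is a $j$ with $b_{k,j}<0$.

The proofs use compactness and give no numerical values for the constants. I do not settle separation in the remaining compact region $|x|\le R$. I also do not settle positivity for $k=1$, or Sokal's weaker conjecture that $a_{k,j}\ge0$.

Section 3 proves Theorem 3 and is independent of the later sections. Sections 4–7 prove Theorem 1. Comparing $F$ with a theta function is a classical idea (see [E], [EO]). The work here is to make the comparison uniform in $q$, and to replace it near $q=\pm1$, where it breaks down.

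Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Preliminaries

For $|q|\le1$, Cayley's formula gives $|I_{j-1}(q)|\le I_{j-1}(1)=j^{j-2}$. Hence
$$\text{the series (1) converges, and } F(x,q)\ne0,\quad\text{when } |(1-q)x|<1/e.\tag{4}$$
The same bound justifies termwise limits in (1) as $q\to1$ in this region. Comparing coefficients gives
$$F(x,-q)=\tfrac{1-i}2F(ix,q)+\tfrac{1+i}2F(-ix,q).\tag{5}$$

Let $T(v)=\sum_j j^{j-1}v^j/j!$ be the tree function. It satisfies $T=ve^T$, and $1-T(v)\sim\sqrt{2(1-ev)}$ as $v\to1/e$. Put
$$\psi(v)=\sum_{j\text{ odd}}\frac{j^{j-2}}{j!}v^j,\qquad\text{so that}\quad 2v\psi'(v)=T(v)-T(-v).$$
Since $0<-T(-1/e)<1/e$, we have $\psi'(1/e)<(e+1)/2<2$. Thus $|\psi'-1|<1$ on the closed disc $|v|\le1/e$. In that disc it follows that
$$\operatorname{Re}\psi'\asymp1,\qquad \frac{\operatorname{Im}\psi(v)}{\operatorname{Im}v}\asymp1,\qquad|\psi''(v)|\asymp|v-1/e|^{-1/2}\ \text{ as } v\to1/e.\tag{6}$$

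## 3. Proof of Theorem 3

Positivity would force the singularity of $1/x_k$ at $q=1$ to dominate all others. After rescaling, we find a stronger singularity near $q=-1$.

First let $0<p<1$, and put
$$\vartheta_p(x)=\arg F(ix,p)=\sum_j\arctan\frac{x}{|x_j(p)|}\qquad(x\in\mathbb R).$$
The zeros of $F(\cdot,p)$ are negative, so $|F(ix,p)|=|F(-ix,p)|$ only for real $x$. By (5), the zeros of $F(\cdot,-p)$ are therefore real and simple, and
$$\operatorname{sign}x_k(-p)=(-1)^k,\qquad\vartheta_p(|x_k(-p)|)=(2k-1)\pi/4.\tag{7}$$
So $Y_k(q)=-kq^{1-k}/x_k(q)$ is analytic and positive along $(-1,1)$.

Suppose that, for infinitely many $k$, all the $b_{k,j}$ are nonnegative. By Pringsheim's theorem, the series $Y_k=1-\sum_jb_{k,j}q^j$ then converges for $|q|<1$. Since $Y_k>0$ on $(0,1)$, we have $\sum_jb_{k,j}\le1$. By Montel's theorem, along a subsequence,
$$Y_k(\pm e^{-s/k})\to f_\pm(s)\quad\text{locally uniformly for }\operatorname{Re}s>0.$$
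Nonnegativity of the coefficients shows that $-f_+''$ is nonincreasing on $(0,\infty)$, and that
$$|f_-''(s)|\le-f_+''(\operatorname{Re}s).\tag{8}$$

**The limit at $q=1$.** Let $q=e^{-\sigma/k}$ with $\sigma>0$, and put $\lambda_j=1/(e(1-q)|x_j|)$. By (4), $1\ge\lambda_1\ge\lambda_2\ge\cdots$. Also $f_+(\sigma)=e\sigma e^\sigma\lambda$, where $\lambda=\lim\lambda_k$. By (2), for fixed $N\ge2$,
$$(1-q)\sum_j\lambda_j^N\to t_N:=\frac{N^{N-1}e^{-N}}{N!}\asymp N^{-3/2}.$$
The inequality $\sum_j\lambda_j^{2N}\le k+\lambda_k^N\sum_j\lambda_j^N$ therefore gives $t_{2N}\le\sigma+\lambda^Nt_N$.

For small $\sigma$, choose $N\asymp\sigma^{-2/3}$ with $t_{2N}\ge2\sigma$. Then $\lambda^N\ge c$, so $\lambda=1-O(\sigma^{2/3})$ and
$$f_+(\sigma)=e\sigma+O(\sigma^{5/3}).$$
Since $-f_+''$ is nonincreasing,
$$-\sigma^2f_+''(3\sigma)\le2f_+(2\sigma)-f_+(\sigma)-f_+(3\sigma)=O(\sigma^{5/3}).$$
With (8), this gives
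$$|f_-''(s)|\le C(\operatorname{Re}s)^{-1/3}\quad\text{for small }\operatorname{Re}s>0.\tag{9}$$

**The limit at $q=-1$.** By (1), as $p\to1$,
$$(1-p)\,\vartheta_p\big(z/(1-p)\big)\to-i\psi(iz)\qquad(0\le z<1/e).$$
Take $p=e^{-s/k}$ with $s>0$ small. By (7), $(1-p)|x_k(-p)|$ tends to the solution $z$ of $-i\psi(iz)=\pi s/2$. Hence $f_-(s)=se^s/z$. Writing $z=iv$, we obtain
$$f_-(s(v))=\frac{s(v)e^{s(v)}}{iv},\qquad s(v)=\frac{2i}\pi\psi(v).\tag{10}$$
By (6), $\operatorname{Re}s(v)\asymp|\operatorname{Im}v|$ on the half-disc $|v|<1/e$, $\operatorname{Im}v<0$. So (10) holds throughout this half-disc, by the identity theorem.

Let $v=1/e-\eta(1+i)$ with $\eta\downarrow0$. Then $\operatorname{Re}s\asymp\eta$, $|s|\asymp|s'|\asymp1$ and $|s''|\asymp\eta^{-1/2}$. Differentiating (10) twice with respect to $s$ gives
$$f_-''(s)=\frac{se^s}{iv^2}\,\frac{s''(v)}{s'(v)^3}+O(1).$$
Thus $|f_-''(s)|\asymp(\operatorname{Re}s)^{-1/2}$, contradicting (9). ∎

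## 4. Setup for Theorem 1

Suppose Theorem 1 fails. Then there is a sequence of pairs $(q,r)$ with $r\to\infty$ such that $|x|=r$ contains two zeros, counted with multiplicity. We pass to subsequences freely. By Sokal's result quoted above, we may assume $1/5\le|q|\le1$.

Define real numbers $\rho,n,a$ by
$$\rho=\log(r|q|^{-1/2})=\log n+n\log(1/|q|),\qquad a=\log(1/|q|)+1/n.$$
Then $n\to\infty$ and $1/n\le a\le2$. Dirichlet's theorem gives coprime integers $p,m$ with $1\le m\le\lceil a^{-1/2}\rceil$ and
$$q=e^{ip\ell-\varepsilon},\qquad\ell=2\pi/m,\qquad|\operatorname{Im}\varepsilon|\le\ell\sqrt a.$$
Put $\beta=\varepsilon+1/n$. Then
$$\operatorname{Re}\beta=a,\qquad|\beta|\le C\ell\sqrt a.\tag{11}$$

If $mn|\beta|$ is bounded, we may assume that $m$ is constant and that $n\varepsilon\to\kappa$, with $\operatorname{Re}\kappa\ge0$. So there are four cases:

* **I.** $mn|\beta|\to\infty$.
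* **II.** $n\varepsilon\to\kappa$, and either $m\ge3$ is constant, or $m=2$ and $\kappa\notin[-i/e,i/e]$.
* **III.** $n\varepsilon\to\kappa$ and $m=1$.
* **IV.** $n\varepsilon\to\kappa\in[-i/e,i/e]$ and $m=2$.

Define
$$G(z)=\sum_{j\ge0}e^{-\varepsilon j^2/2}\frac{z^j}{j!}=F(ze^{-\varepsilon/2},e^{-\varepsilon}).$$
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[0,\infty)$. Poisson summation gives
$$G(e^{\rho+i\tau})=\sum_{j\in\mathbb Z}H(\tau+2\pi j),\qquad H(\tau)=\int_{\mathbb R}\chi(t)\frac{e^{(\rho+i\tau)t-\varepsilon t^2/2}}{\Gamma(t+1)}\,dt.\tag{12}$$

The saddle equation for $H$ is $\log\nu+\varepsilon\nu=\rho+i\tau$. It has the solution $\nu=n$ at $\tau_0=n\operatorname{Im}\varepsilon$. Continue this solution in $\tau$ as long as $\operatorname{Re}\nu>0$. With $S=\nu+\varepsilon\nu^2/2$, we have
$$\frac{dS}{d\tau}=i\nu,\qquad\frac{d^2S}{d\tau^2}=-\frac1{\varepsilon+1/\nu}.$$
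So $u(\tau)=\operatorname{Re}S$ is strictly concave, has derivative $-\operatorname{Im}\nu$, and is largest at $\tau_0$.

**Lemma 4.** Assume $n\to\infty$, $a\le2$ and $|\beta|\le C\sqrt a$. Let $J$ be a compact interval around $\tau_0$ on which $\nu/n$ stays in a fixed compact subset of the open right half-plane. Put $u_J=\max(0,\max_{\partial J}u)$. There is a smooth function $L$ on $J$ with
$$L=S-\tfrac12\log(1+\varepsilon\nu)+o(1),\quad L''=-\frac1{\varepsilon+1/\nu}+O\big((n|\beta|)^{-2}\big),\quad L'''=O(n^{-2}|\beta|^{-3}).$$
In particular, $-\operatorname{Re}L''\asymp a/|\beta|^2$. Moreover,
$$H-e^L=O\big(n^C(1+e^{u(\tau)-cn})\big)\ \text{ on }J,\qquad H=O\big(n^Ce^{u_J}(1+|\tau|)^{-3}\big)\ \text{ off }J.$$
The last two bounds also hold for the first derivatives of their left sides.

*Proof.* For these $\nu$, and within distance $2\delta n$ of them for a small fixed $\delta$, we have $\operatorname{Re}(\varepsilon+1/\nu)\asymp a$ and $|\varepsilon+1/\nu|\asymp|\beta|$.

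By Stirling's formula, the integrand of $H$ is $O(e^{\operatorname{Re}\phi})$ for $\operatorname{Re}t\ge0$, where
$$\phi(t)=t(\rho+i\tau+1-\log t)-\varepsilon t^2/2.$$
The function $\operatorname{Re}\phi$ is concave on horizontal rays in this half-plane, convex on the imaginary axis, and zero at $0$.

For $\tau\in J$, replace $[0,\infty)$ by the segment $[0,i\operatorname{Im}\nu]$ followed by the horizontal ray through $\nu$. On the ray, outside $[\nu-\delta n,\nu+\delta n]$, we have $\operatorname{Re}\phi\le u-can^2\le u-cn$. Therefore $H$ equals
$$H_0(\nu)=\int_{\nu-\delta n}^{\nu+\delta n}\frac{e^{t(\log\nu+\varepsilon\nu)-\varepsilon t^2/2}}{\Gamma(t+1)}\,dt$$
up to the stated error.

For $\tau\notin J$, use the contour of the nearest endpoint of $J$. Moving $\tau$ away from $J$ only decreases $\operatorname{Re}\phi$ on this contour, so $H=O(n^Ce^{u_J})$. Differentiating in $\tau$, or first integrating by parts three times in (12), introduces only factors polynomial in $n$ and $|t|$. This gives the decay in $\tau$ and the derivative bounds.

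The function $H_0$ is holomorphic in $\nu$. With $t=\nu+y$, its integrand is
$$\frac{e^S}{\sqrt{2\pi\nu}}\exp\Big(-\tfrac12(\varepsilon+1/\nu)y^2+O\Big(\frac{|y|^3}{n^2}+\frac{1+|y|}n\Big)\Big).$$
Hence $H_0=e^S(1+\varepsilon\nu)^{-1/2}$, with relative error $O(|\beta|^{1/2}/(an))=O(n^{-1/4})$. This holds throughout discs of radius $\delta n$ about the points $\nu(\tau)$.

Set $L=\log H_0(\nu(\tau))$. Cauchy's estimates and $d\nu/d\tau=i/(\varepsilon+1/\nu)$ show that the $j$-th derivative of $L-S$ is $O((n|\beta|)^{-j})$ for $j=1,2,3$. Finally, $S'''=O(n^{-2}|\beta|^{-3})$. ∎

## 5. Cases I and II

### Step 1: choice of $J$

We claim that $J$ in Lemma 4 can be chosen so that
$$u\ge u_J+cn\quad\text{on some subinterval of }J\text{ of length }\ell.\tag{13}$$

In Case I, take $J=\{|\tau-\tau_0|\le\delta n|\beta|\}$ with $\delta$ small. On $J$ we have $|\nu-n|\le n/2$ and
$$u(\tau_0)\ge an^2/2,\qquad u(\tau_0)-u(\tau)\asymp a(\tau-\tau_0)^2/|\beta|^2.$$
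Since $\ell=o(n|\beta|)$ and $an^2\ge n$, (13) follows.

In Case II, divide $\nu$ and $u$ by $n$ and pass to the limit. The limiting quantities satisfy
$$\log\nu+\kappa\nu=\operatorname{Re}\kappa+i\tau,\qquad u=\operatorname{Re}(\nu+\kappa\nu^2/2).$$
Let $(\tau_-,\tau_+)$ be the maximal interval of continuation with $\operatorname{Re}\nu>0$. At an infinite endpoint, $u\to-\infty$. At a finite endpoint, $\nu\to\pm ib$ with $b>0$, and so
$$\tau_\pm=\pm(\pi/2+b\operatorname{Re}\kappa),\qquad u\to-\tfrac12b^2\operatorname{Re}\kappa\le0.$$
With $\gamma=\arg\nu$, the saddle equation gives
$$u=|\nu|\big(\cos\gamma+(\gamma-\tau)\sin\gamma\big)+\tfrac12|\nu|^2\operatorname{Re}\kappa.$$
This is positive when $|\gamma|<\pi/2$ and $|\tau|\le\pi/2$. So $\{u>0\}$ is a bounded open interval containing $(-\pi/2,\pi/2)$, and $u\to0$ at its ends.

If its length is exactly $\pi$, then $\tau_\pm=\pm\pi/2$. In that event $\operatorname{Re}\kappa=0$, and $\log|y|=y\operatorname{Im}\kappa$ has real solutions of both signs. This forces $|\kappa|\le1/e$. So in Case II the length exceeds $\ell$, and a sufficiently large compact subinterval $J$ satisfies (13).

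### Step 2: reduction to a function of two real variables

Choose $\lambda$ with $|\lambda|=1$ so that $\gamma_k=\lambda^ke^{ip\ell\binom k2}$ has period $m$. Write $\gamma_k=\sum_{j\bmod m}c_je^{ijk\ell}$. By (12),
$$F(\lambda e^{-\varepsilon/2+\rho+i\tau},q)=\sum_{j\in\mathbb Z}c_jH(\tau+j\ell).\tag{14}$$
As $\tau$ varies, the argument of $F$ runs over the circle $|x|=r$.

Let $p\bar p\equiv1\pmod m$ and $\eta=e^{-i\bar p\ell}$. The identity $\gamma_{k+\bar p}=\gamma_{\bar p}e^{ik\ell}\gamma_k$ gives $c_j=\gamma_{\bar p}\eta^jc_{j-1}$. Thus no $c_j$ vanishes, and the unimodular numbers $\omega_j=c_{j+1}/c_j$ are distinct for distinct $j\bmod m$.

Define
$$\Theta(\tau,\omega)=\sum_{d\in\mathbb Z}\eta^{\binom d2}\omega^dH(\tau+d\ell),\qquad|\omega|=1.$$
The value of (14) at $\tau-j\ell$ is $c_j\Theta(\tau,\omega_j)$. It therefore suffices to find an interval $W$ of length $\ell$ with the following property:

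> $\Theta$ has at most one zero on $W\times\{|\omega|=1\}$, and its real Jacobian there is nonzero.

The Jacobian condition gives $\partial_\tau\Theta\ne0$, so the corresponding zero of $F$ is simple.

### Step 3: $\Theta$ has only one zero

Put $B=\ell^2a/|\beta|^2$. By (11), $B\ge c$. By (13) and the concavity of $\operatorname{Re}L$, there is an interval $[\tau_1,\tau_1+\ell]\subset J$ with
$$\operatorname{Re}L(\tau_1)=\operatorname{Re}L(\tau_1+\ell)\ge u_J+cn.$$
Take $W=[\tau_1-\ell/2,\tau_1+\ell/2]$. For $\tau\in W$, one of $\tau,\tau+\ell$ lies in $[\tau_1,\tau_1+\ell]$ and gives the largest of the numbers $|e^{L(\tau+d\ell)}|$.

In $\Theta$, replace $H$ by $e^L$ on $J$ and by $0$ off $J$. By Lemma 4, the errors in the value and in the termwise first derivatives are $O(e^{-cn})$ times the largest term. The changes of variable below cost only powers of $n$, so these errors are negligible.

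The function $\varphi(\tau)=\operatorname{Re}(L(\tau+\ell)-L(\tau))$ vanishes at $\tau_1$, and $-\varphi'\asymp B/\ell$. So, wherever $\tau,\tau+\ell\in J$, we may use
$$y=\omega e^{L(\tau+\ell)-L(\tau)}$$
as a smooth injective coordinate in place of $(\tau,\omega)$. Up to the negligible error,
$$e^{-L(\tau)}\Theta=\sum_{d:\ \tau+d\ell\in J}\eta^{\binom d2}e^{D_d}y^d,\tag{15}$$
where
$$D_d=L(\tau+d\ell)-L(\tau)-d\big(L(\tau+\ell)-L(\tau)\big).$$
The quantity $D_d$ depends only on $|y|$. It equals $\binom d2\ell^2$ times a weighted average of $L''$. By Lemma 4,
$$\operatorname{Re}D_d\le-cB\binom d2,\qquad\frac{\partial D_d}{\partial\log|y|}=O\Big(\frac{d^2\ell}{an^2|\beta|}\Big).\tag{16}$$
The factor $\ell/(an^2|\beta|)$ is always bounded, and tends to $0$ in Case I.

*Suppose $B\to\infty$.* We have $\varphi\le-cB$ to the right of $W$ and $\varphi\ge cB$ to its left. So the terms with $d\ne0,1$ sum to $o(1)$ times the largest term. A zero of $\Theta$ therefore requires $\tau,\tau+\ell\in J$ and $y=-1+o(1)$. On $|y+1|\le1/2$, (16) shows that (15) tends to $1+y$ in $C^1$. So there is exactly one zero, and it is nondegenerate.

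*Suppose $B$ is bounded.* Then we are in Case I, since $B\asymp n$ in Case II. For each fixed $d$, Lemma 4 gives $D_d=-\binom d2\ell^2/\beta+o(1)$. We may assume $\eta e^{-\ell^2/\beta}\to Q$, where $|Q|=e^{-\lim B}\in(0,1)$.

The range of $y$ tends to the annulus $|Q|^{1/2}\le|y|\le|Q|^{-1/2}$. By (16), the function (15) tends in $C^1$ to
$$\sum_{d\in\mathbb Z}Q^{\binom d2}y^d=\prod_{j\ge1}(1-Q^j)(1+yQ^{j-1})(1+Q^j/y).$$
Its only zero in the annulus is the simple zero $y=-1$. Again $\Theta$ has exactly one zero, and it is nondegenerate.

This excludes Cases I and II.

## 6. The function $G$ for small $\varepsilon$

Write $\varepsilon=hs$, with $h>0$, $|s|=1$ and $\operatorname{Re}s\ge0$. Put
$$g(\zeta)=G(-e^\zeta/h),\qquad\zeta=\xi+i\theta\pmod{2\pi i},\qquad\zeta_*=-1-\log s.$$
By (1) and (4), on compact subsets of $\xi<-1$ the function $g$ has no zeros for small $h$, and
$$h\log g(\zeta)\to U(\zeta):=-\frac1s\sum_{j\ge1}\frac{j^{j-2}}{j!}(se^\zeta)^j.\tag{17}$$
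Here $U=-(T-T^2/2)/s$ with $T=T(se^\zeta)$. In particular, $U(\zeta_*)=-1/(2s)$ and $U'(\zeta_*)=-1/s$.

**Proposition 5.** The following hold as $h\to0$. The neighbourhoods are independent of $h$, and the assertions are uniform under small changes of $s$.

**(a)** On each line $\xi=\xi_0>-1$, every point but at most one has a neighbourhood free of zeros of $g$. Near the exceptional point, the zeros are simple and have distinct real parts.

**(b)** Near each point of $\xi=-1$ other than $\zeta_*$, we have $\log|g|=\operatorname{Re}U/h+O(1)$, with $U$ analytically continued.

**(c)** Near $\zeta_*$,
$$g=h^{-1/6}a_0(\zeta)e^{A(\zeta)/h}\Big[\operatorname{Ai}(Z)+O\big((h^{1/3}+|\zeta-\zeta_*|^{1/2})E(Z)\big)\Big].\tag{18}$$
Here $Z=h^{-2/3}b(\zeta)$ and $E(Z)=(1+|Z|)^{-1/4}|e^{-2Z^{3/2}/3}|$. The functions $a_0,A,b$ are holomorphic, $a_0\ne0$, and
$$A(\zeta_*)=-\frac1{2s},\quad A'(\zeta_*)=-\frac1s,\quad b(\zeta_*)=0,\quad b'(\zeta_*)=-2^{1/3}s^{-2/3}.$$
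The zeros of $g$ near $\zeta_*$ are simple and have distinct real parts.

*Proof.* Let $\xi\ge-1$. Define $\nu_0>0$ by $\log\nu_0+\nu_0\operatorname{Re}s=\xi$, and choose $\theta$ with $|\theta-\nu_0\operatorname{Im}s|\le\pi$.

Equality corresponds to $\tau=\tau_0$ in (12). Near such a point, Lemma 4 with a short fixed $J$ gives $g=e^L(1+o(1))$. This is a zero-free asymptotic formula with a single saddle. From now on assume $|\theta-\nu_0\operatorname{Im}s|<\pi$.

**The integral.** Summing the residues of $\Gamma(-t)(e^\zeta/h)^te^{-\varepsilon t^2/2}$, putting $t=\nu/h$, and using Stirling's formula gives
$$g(\zeta)=\frac1{i\sqrt{2\pi h}}\int e^{\Phi(\nu)/h}\frac{1+O(h)}{\sqrt{-\nu}}\,d\nu,\qquad\Phi(\nu)=\nu(\zeta+1-\log(-\nu))-\frac{s\nu^2}2.$$
The contour is a clockwise loop around the slit $[0,\infty)$. It stays a positive distance from the slit and has horizontal ends, along which $\operatorname{Re}\Phi\to-\infty$ faster than linearly.

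The saddles in the slit plane solve $\log(-\nu)+s\nu=\zeta$. At a saddle, $\Phi=\nu+s\nu^2/2$, and this critical value has $\zeta$-derivative $\nu$.

Put $w=s\nu$. Since $|we^w|=e^\xi\ge1/e$, the only possible negative value of $w$ is $-1$, and it occurs exactly when $\zeta=\zeta_*$. Every other saddle satisfies
$$w+\log w=\zeta+\log s\pm i\pi.$$
The left side maps $\mathbb C\setminus(-\infty,0]$ conformally onto the plane minus the two rays $(-\infty,-1]\pm i\pi$, preserving each half-plane. Consequently:

* if $\zeta\ne\zeta_*$, there are at most two saddles, and they are simple;
* if $\zeta=\zeta_*$, the only saddle is the double saddle $-1/s$;
* if $s=1$ and $\xi>-1$, there is one saddle in each of the upper and lower half-planes.

**The contour.** The function $V=\operatorname{Re}\Phi$ extends continuously across the slit, where it has a ridge $-\pi|\operatorname{Im}\nu|$. It is superharmonic on $\mathbb C$, harmonic off the slit, and concave along the slit. Our assumption on $\theta$ makes $\nu_0$ a strict local maximum. The maximum principle gives two facts, for every level $t$:

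* **(F1)** $\{V<t\}$ has no bounded component.
* **(F2)** Every bounded component of $\{V>t\}$ contains $\nu_0$.

Lower $t$ from $V(\nu_0)$, and follow the component of $\{V>t\}$ containing $\nu_0$. Near every other point of the slit, $V$ is strictly monotone in $\operatorname{Re}\nu$. Also $|\nabla V|\to\infty$ at infinity. So the component remains a bounded Jordan domain until its boundary first reaches a saddle. This must happen, because $V\to+\infty$ along the ray $is^{-1/2}\mathbb R_+$.

Let $t_0$ be that level and $M$ that component. Call the saddles on $\partial M$ *active*. By (F1), $M$ contains exactly one ascending sector at each active saddle.

Run the contour just outside $\overline M\cup[0,\infty)$, touching it only at the active saddles. At each of these it uses the two descending sectors adjacent to $M$. Everywhere else on the contour, $V<t_0$. This contour, with small local adjustments, also serves for nearby $(s,\zeta)$.

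Let $\zeta\ne\zeta_*$. The saddle point method expresses $g$, locally uniformly, as a sum of one term for each active saddle. Each term is holomorphic in $\zeta$ and has the form $\pm(1+s\nu)^{-1/2}e^{\Phi(\nu)/h}(1+O(h))$. With one active saddle there are no zeros nearby. With two, say $\nu_1$ and $\nu_2$, the zeros are given by
$$\Phi(\nu_1)-\Phi(\nu_2)+O(h)\in2\pi ih\mathbb Z.\tag{19}$$
The left side is holomorphic in $\zeta$, with derivative $\nu_1-\nu_2+O(h)$.

**Two active saddles have different imaginary parts.** Suppose both lie on the line $\operatorname{Im}\nu=y$. If $y=0$, the saddle equation forces $s=1$, and then both equal $-1$. So $y\ne0$.

The function $f(x)=V(x+iy)$ has
$$f''(x)=-\operatorname{Re}s-\frac{x}{x^2+y^2}.$$
It has two critical points with the same value $t_0$, and hence a third between them. But $f''$ has at most two zeros, and only one if $\operatorname{Re}s=0$. So $\operatorname{Re}s>0$, there are exactly three critical points, and the two saddles are the nondegenerate global maxima of $f$.

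Thus $M$ lies on the same side of the line as the slit. The other ascending sectors at the two saddles lie in the opposite half-plane. By (F2) they belong to unbounded components of $\{V>t_0\}$.

Near infinity, $V$ and its gradient are governed by $-\operatorname{Re}(s\nu^2)/2$. So $\{V>t_0\}$ has two ends, asymptotic to the quadrants centred on the directions $\pm is^{-1/2}$. Only one of them lies in that half-plane. The two sectors therefore lie in the same component.

Join $\nu_1$ to $\nu_2$ through this component, and also through $M$. This gives a closed curve in $\{V\ge t_0\}$ that encloses the segment between them, contradicting (F1).

It follows that the zeros in (19) are simple and lie on a curve transverse to the vertical lines.

**Proof of (a).** Let $\mathcal Z$ be the set of $(s,\zeta)$ with $\xi>-1$ and two active saddles. By the local formulas, $\mathcal Z$ is exactly the set of limit points of zeros as $h\to0$. The same formulas show that $\mathcal Z$ is closed, and that near each of its points it is given by $\operatorname{Re}(\Phi(\nu_1)-\Phi(\nu_2))=0$.

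The $\theta$-derivative of this expression is $-\operatorname{Im}(\nu_1-\nu_2)\ne0$. So $\mathcal Z$ is a finite covering of the connected space of pairs $(s,\xi)$. For $s=1$ the saddles lie in opposite half-planes, so the expression is strictly monotone on $-\pi<\theta<\pi$. The covering therefore has at most one sheet.

**Proof of (b).** Two active saddles at a point with $\xi=-1$ would, by transversality, produce limit points of zeros in $\xi<-1$. This is impossible by (4). So a single saddle is active, and (17) identifies its exponent.

**Proof of (c).** At $\zeta_*$ the contour passes between two valleys of the double saddle, where $\Phi'''=s^2$. The Chester–Friedman–Ursell theorem ([CFU], [O, Ch. 9]) reduces the phase analytically to $A+v^3/3-bv$, and gives the uniform expansion in $\operatorname{Ai}(Z)$ and $h^{1/3}\operatorname{Ai}'(Z)$. Its leading term is (18).

Here $A$ is the mean of the two critical values, which gives $A(\zeta_*)$ and $A'(\zeta_*)$. Comparing the linear and cubic terms gives $b'(\zeta_*)^3=-2/s^2$. The cube root depends continuously on $s$. For $s=1$ it must be real, since otherwise the Airy zeros would produce zeros in $\xi<-1$. This determines $b'(\zeta_*)$.

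Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of $\operatorname{Ai}$. Their spacing is comparable to $\alpha_j^{-1/2}$. Outside the discs $|Z+\alpha_j|<\delta\alpha_j^{-1/2}$ we have $|\operatorname{Ai}|\ge c_\delta E$. By Rouché's theorem, in a small enough neighbourhood of $\zeta_*$, the function $g$ has one simple zero for each disc and no other zeros.

For small $\delta$, the difference of any two of these zeros has direction close to $\pm s^{2/3}$. Since $|\arg s^{2/3}|\le\pi/3$, their real parts differ. ∎

## 7. Cases III and IV

If $\kappa\ne0$, the circle $|z|=e^\rho$ corresponds to a vertical line with $\xi\to\log|\kappa|+\operatorname{Re}\kappa$.

**Case III.** Here $F(x,q)=G(xe^{\varepsilon/2})$. If $\kappa=0$ or $\lim\xi<-1$, the circle contains no zero, by (4). Otherwise it contains at most one, by Proposition 5.

**Case IV.** By (5), the zeros correspond to the solutions of
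$$G(z)=-iG(-z),\qquad z=e^{\rho+i\tau}.$$
It suffices to show that $|G(z)|=|G(-z)|$ holds for at most one pair $\pm z$, and that there $G\ne0$ and $\partial_\tau\log|G(z)/G(-z)|\ne0$. Indeed, the ratios at $z$ and $-z$ are reciprocal, so at most one of them equals $-i$.

Suppose first that $|\kappa|<1/e$. Since $e^\rho\sim n$, (1) gives
$$\frac1n\log\Big|\frac{G(z)}{G(-z)}\Big|\to\operatorname{Re}\frac{2\psi(\kappa e^{i\tau})}\kappa\tag{20}$$
in $C^1$. For $\kappa=0$ the limit is read as $2\cos\tau$. As $\kappa$ is imaginary, (6) shows that the limit vanishes only at $\tau=\pm\pi/2$, and simply there. This is what we need.

Now let $|\kappa|=1/e$. By conjugation we may assume $s\to i$. By Proposition 5(b), (20) still holds locally uniformly away from $\tau=\pm\pi/2$. It remains to study the equation
$$|g(\zeta)|=|g(\zeta+i\pi)|\tag{21}$$
on a vertical segment in a small neighbourhood of $\zeta_*$.

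Put $\Delta(\zeta)=A(\zeta)-U(\zeta+i\pi)$. The functions $A$ and $U$ agree to first order at $\zeta_*$, and $U(\zeta)-U(\zeta+i\pi)=-2\psi(se^\zeta)/s$. Hence
$$\operatorname{Re}\Delta(\zeta_*)=-2\psi(1/e)\operatorname{Re}s\le0,\qquad\Delta'(\zeta_*)\to ic_0,\quad c_0=\frac{2\psi'(1/e)}e>0.$$

Let $\Sigma$ be the region $|Z|\ge1$, $|\arg(-Z)|\le\pi/6$. It contains all the Airy zeros. Since $s^{2/3}\to e^{i\pi/3}$, in $\Sigma$ we have
$$\operatorname{Im}(\zeta-\zeta_*)\ge c|\zeta-\zeta_*|,\qquad|\zeta-\zeta_*|\ge ch^{2/3}.$$
By Proposition 5(b) and (c), in $\Sigma$,
$$h\log\Big|\frac{g(\zeta)}{g(\zeta+i\pi)}\Big|\le-c|\zeta-\zeta_*|+C|\zeta-\zeta_*|^{3/2}+Ch\log(1/h)<0.$$
So (21) has no solution in $\Sigma$.

Outside $\Sigma$, the bracket in (18) has modulus comparable to $E(Z)$. Cauchy's estimate on discs of radius $c(1+|Z|)^{-1/2}$ bounds its logarithmic $Z$-derivative by $C(1+|Z|)^{1/2}$. Thus $g\ne0$ there, and
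$$h\,\partial_\theta\log\Big|\frac{g(\zeta)}{g(\zeta+i\pi)}\Big|=-c_0+o(1)+O(|\zeta-\zeta_*|^{1/2})<0.$$
So $|g(\zeta)|-|g(\zeta+i\pi)|$ has a negative $\theta$-derivative at each of its zeros on the segment. It therefore has at most one zero.

All four cases are excluded, and Theorem 1 is proved. ∎

## 8. Proof of Corollary 2

Since $|F(x,q)|\le e^{|x|}$, Jensen's formula gives $|x_k|\ge k/e$. Let $K=\lceil eR\rceil$ and $k\ge K$. By Theorem 1, $x_k(q)$ is simple and is the only zero of its modulus. It is therefore holomorphic on $0<|q|<1$.

By (3), $q^{k-1}x_k(q)$ extends to a holomorphic, zero-free function on the disc. So both series in (3) converge there. The function $x_k/x_{k+1}$ maps the disc into itself, vanishes at $0$, and has derivative $k/(k+1)$ at $0$. Schwarz's lemma gives $|x_k|<|q||x_{k+1}|$. This proves part 1.

If $|1-q|<1/(eR)$, then by (4) every zero satisfies $|x|>R$. So all the zeros are simple and have distinct moduli. For the finitely many $k<K$, write $q=e^{-\varepsilon}$. Proposition 5(b) and (c) give
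$$\log\frac{x_{k+1}}{x_k}=\big(2^{-1/3}(\alpha_{k+1}-\alpha_k)+o(1)\big)\varepsilon^{2/3}\qquad(\varepsilon\to0,\ \operatorname{Re}\varepsilon\ge0).$$
The real part is at least $c|\varepsilon|^{2/3}$, which exceeds $\operatorname{Re}\varepsilon=\log(1/|q|)$ for small $\varepsilon$. Together with part 1, this proves part 2. ∎
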